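\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathfrak{C}}
\newcommand{\FF}{\mathfrak{F}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Optimal Transport between Random Measures: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Huesmann's theorem on two equivariant random measures
$\lambda^\bullet$ and $\mu^\bullet$ on a Riemannian manifold $(M,d,m)$. If
$\lambda^\omega\ll m$ and the least transportation cost per volume is finite, then
exactly one equivariant coupling attains it, and this coupling is given by a map
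which is a factor of the two measures. The map comes from a single rearrangement
on disjoint translates of a bounded product set, and the factor property from a
conditional expectation. We use no cyclical monotonicity, no partial transport and
no amenability. The same tools yield the version for semicouplings and the
convergence of averaged solutions on bounded regions.
\end{abstract}
\maketitle

\section{Introduction and Statement of Main Results}

Let $M$ be a complete, connected, non-compact Riemannian manifold with distance
$d$ and volume $m$, on which a group $G$ acts by isometries, freely, properly
discontinuously and cocompactly. Let $G$ also act on a probability space
$(\Omega,\mathfrak A,\P)$ by measure preserving maps $\theta_g$. A random measure
$\gamma^\bullet$ on $M$, or on $M\times M$ with the diagonal action, is
\emph{equivariant} if $\gamma^{\theta_g\omega}=g_*\gamma^\omega$ for all $g$ and
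$\omega$.

Fix two equivariant random measures $\lambda^\bullet,\mu^\bullet$ on $M$. We write
$\Pi_e(\lambda^\bullet,\mu^\bullet)$ for the set of their \emph{equivariant
couplings}, the equivariant random measures $q^\bullet$ on $M\times M$ such that
$q^\omega$ has marginals $\lambda^\omega$ and $\mu^\omega$. The cost is
$c(x,y)=\vartheta(d(x,y))$, where $\vartheta:\R_+\to\R_+$ is continuous, strictly
increasing and unbounded, and $\vartheta(0)=0$. The \emph{mean transportation
cost} of $q^\bullet$ is
\[
 \CC(q^\bullet)=\sup_{B\in\mathrm{Adm}(M)}\frac1{m(B)}\,
 \EE\left[\int_{M\times B}c(x,y)\,q^\bullet(dx,dy)\right].
\]
Here $\mathrm{Adm}(M)$ consists of the sets $\bigcup_{g\in I}gF$ with $F$ a
fundamental region and $I\subset G$ finite and non-empty. Minimizers of $\CC$ in
$\Pi_e(\lambda^\bullet,\mu^\bullet)$ are called \emph{optimal}. As in \cite{Hue},
the following hypothesis on the cost is in force throughout.
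\begin{itemize}
\item[(M)] Any two compactly supported probability measures $\alpha\ll m$ and
$\beta$ on $M$ have a unique coupling minimizing the integral of $c$, and it is
concentrated on the graph of a Borel map.
\end{itemize}
Our purpose is a short proof of the main theorem of Huesmann
\cite[Theorem 1.1]{Hue}.

\begin{theorem}\label{thm:main}
Suppose that $\lambda^\omega\ll m$ almost surely and that
\[
 \mathfrak c_{e,\infty}:=
 \inf_{q^\bullet\in\Pi_e(\lambda^\bullet,\mu^\bullet)}\CC(q^\bullet)<\infty .
\]
Then $\lambda^\bullet$ and $\mu^\bullet$ have exactly one optimal coupling
$q^\bullet$, up to null sets. Almost surely
$q^\omega=(id,T^\omega)_*\lambda^\omega$, where
$T^\omega:\supp\lambda^\omega\to\supp\mu^\omega$ and
$(\omega,x)\mapsto T^\omega(x)$ is measurable with respect to
$\sigma(\lambda^\bullet,\mu^\bullet)\otimes\mathcal B(M)$.
\end{theorem}

The idea is to cut the coupling along its source. Let $B_0$ be a bounded
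fundamental region and let $K$ be compact. However large $K$ is, the sets
$gB_0\times gK$, $g\in G$, are disjoint. So we can replace an optimal coupling by
a classical minimizer on all of them at once. This cannot lower the mean cost,
hence each piece was a classical minimizer already, and by (M) it lies on a graph.
As $K$ is arbitrary, the whole coupling lies on a graph. Uniqueness follows by
taking midpoints. Finally, the conditional expectation of the optimal coupling
given $(\lambda^\bullet,\mu^\bullet)$ is again optimal, so by uniqueness the
coupling is a factor.

\medskip

Two further results of \cite{Hue} follow with little extra work. One is the
analogue of Theorem \ref{thm:main} for \emph{semicouplings}, whose first marginal
is only required to be at most $\lambda^\omega$ (Theorem \ref{thm:semi}). The
other is the approximation theorem \cite[Theorem 1.2]{Hue}. To state it, let
$\Lambda_r$ be the ball of radius $2^r$ around the identity in a word metric of
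the finitely generated group $G$, and put $B_r=\Lambda_rB_0$ for $r\ge1$. Let
$q_r^\bullet$ be a random measure such that $q_r^\omega$ is almost surely a
cheapest semicoupling of $\lambda^\omega$ and $1_{B_r}\mu^\omega$, and set
\[
 \tilde q_{g,r}^{\,\omega}=\frac1{|\Lambda_r|}\sum_{h\in g\Lambda_r}
 h_*q_r^{\theta_h^{-1}\omega}.
\]

\begin{theorem}\label{thm:approx}
In the situation of Theorem \ref{thm:main}, suppose that
$\EE\lambda^\bullet(B_0)=\EE\mu^\bullet(B_0)<\infty$ and that
$|\Lambda_r\triangle h\Lambda_r|/|\Lambda_r|\to0$ for all $h\in G$. Then, for each
$g\in G$,
\[
 \EE\int F(x,y,\omega)\,\tilde q^{\,\omega}_{g,r}(dx,dy)\ \longrightarrow\
 \EE\int F(x,y,\omega)\,q^\omega(dx,dy)\qquad(r\to\infty)
\]
whenever $F$ is bounded, measurable, continuous in $(x,y)$, and zero for $(x,y)$
outside a fixed compact set.
\end{theorem}

For a compact metric space $\Omega$ this includes vague convergence on
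$M\times M\times\Omega$. The convergence of the maps without averaging,
\cite[Theorem 1.3]{Hue}, is a separate statement which we do not treat.

\medskip

Theorem \ref{thm:main} was first proved by Huesmann and Sturm \cite{HS} for the
Lebesgue measure and a point process. The general proof in \cite{Hue}, whose arXiv
version we refer to, develops existence, uniqueness and continuity of optimal
semicouplings on bounded sets. It then shows that optimal couplings are locally
optimal, by averaging improvements over the overlapping windows $M\times gB_r$.
The factor property is deduced from the approximation theorem, and hence under the
growth condition of Theorem \ref{thm:approx}. None of these steps is needed for
our proof of Theorem \ref{thm:main}. The later papers \cite{EHJM,HM,HW} quote or
adapt the arguments of \cite{HS,Hue}. Factor allocations have been obtained under
weaker hypotheses in \cite{KM}, by a method that does not concern cost.

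Several of our ingredients are borrowed. From \cite{HS,Hue} we take the principle
that a local improvement can be repeated equivariantly, the midpoint argument, and
the use of the cost to prevent loss of mass in a limit. The mass transport
principle is standard \cite{BLPS,LT}. Convex combinations are a classical
substitute for compactness \cite{Kom,DS}, and conditioning is a familiar way to
remove extra randomness from a transport kernel. In Section \ref{s:semi} we use
Figalli's device of leaving unused mass in place \cite{Fig}, as does \cite{Hue}.
The sum over all translates in Section \ref{s:constr} appears in \cite{Hue,HW}.
The simplification lies in the choice of disjoint windows, and in obtaining the
factor property directly from uniqueness.

\subsection{Outline}
Section \ref{s:setup} fixes notation and proves the compactness statement behind
existence. The proof of Theorem \ref{thm:main} is completed in Section
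\ref{s:unique}. It does not depend on the last two sections, which treat
semicouplings and Theorem \ref{thm:approx}.

\section{Set-up}\label{s:setup}

This section lists the textbook facts we use, rewrites the mean cost, and
provides limits of minimizing sequences.

\subsection{The setting}
The group $G$ is countable, and closed bounded subsets of $M$ are compact. A
\emph{fundamental region} is a Borel set whose translates partition $M$. We fix a
bounded one, $B_0$, and scale $m$ so that $m(B_0)=1$. A compact set meets only
finitely many of the sets $gB_0$.

From now on we omit the bullets and write $\gamma(f)=\int f\,d\gamma$. A random
measure is a measurable map into the Polish space of Radon measures with the vague
topology. Recall that countably many test functions in $C_c$ determine a Radon
measure, that a family of measures with bounded mass on each compact set is
vaguely relatively compact, and that $\gamma\mapsto\gamma(f)$ is lower
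semicontinuous for continuous $f\ge0$.

The group acts on random measures by
$(\tau_g\gamma)^\omega=g_*\gamma^{\theta_g^{-1}\omega}$, and equivariance means
$\tau_g\gamma=\gamma$. Since $\theta_g$ preserves $\P$,
\begin{equation}\label{eq:shift}
 \EE(\tau_g\gamma)(f)=\EE\gamma(f\circ g)\qquad\text{for Borel }f\ge0 .
\end{equation}
Identities between random measures are meant almost surely. Nothing is lost by
this convention: as $G$ is countable, an exceptional set lies in an invariant null
set, and there a coupling can be replaced by a fixed element of
$\Pi_e(\lambda,\mu)$.

We quote two standard results on measurability.
\begin{itemize}
\item[(S)] \cite[Corollary 5.22]{Vil} Let $K\subset M$ be compact and let
$\alpha^\omega,\beta^\omega$ be probability measures on $K$ depending measurably
on $\omega$. Then a coupling of $\alpha^\omega$ and $\beta^\omega$ minimizing the
integral of $c$ can be chosen measurably in $\omega$.
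\item[(D)] \cite[Theorem 6.3]{Kal} Let $E$ be any measurable space and $Q$ a
measure on $E\times M$ with $\sigma$-finite first marginal $\nu$. Then
$Q(de,dy)=\nu(de)\kappa(e,dy)$ for a $\nu$-a.e.\ unique probability kernel
$\kappa$. (The $\sigma$-finite case reduces to that of a probability on
multiplying by a positive function of $e$.)
\end{itemize}
By normalization, (M) and (S) hold for finite measures of equal mass.

\subsection{Optimality}
A Borel function $w\ge0$ on $M$ or on $M\times M$ will be called a \emph{weight}
if $\sum_{g\in G}w\circ g=1$. If $w$ is a weight on $M$, then $w(x)$ and $w(y)$
are weights on $M\times M$. The indicator of a fundamental region is a weight.
There is also a continuous weight on $M$, namely $\chi=\psi/\sum_g\psi\circ g$ for
any $\psi\in C_c(M)$ with $\psi\ge1_{B_0}$.

\begin{lemma}[mass transport principle]\label{lem:mtp}
If $\gamma$ is equivariant, then $\EE\gamma(w)$ has the same value for all
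weights $w$.
\end{lemma}

\begin{proof}
For weights $w$ and $w'$, \eqref{eq:shift} gives
\[
 \EE\gamma(w)=\sum_g\EE\gamma\big(w\cdot(w'\circ g)\big)
 =\sum_g\EE\gamma\big((w\circ g^{-1})\cdot w'\big)=\EE\gamma(w').\qedhere
\]
\end{proof}

If $B=\bigcup_{g\in I}gF\in\mathrm{Adm}(M)$, then $1_B/|I|$ is a weight, so
$m(B)=|I|$ by the lemma. Applying the lemma to $\gamma=c\,q$, we obtain for every
equivariant random measure $q$ on $M\times M$
\begin{equation}\label{eq:cost}
 \CC(q)=\EE q(wc)\qquad\text{for every weight $w$ on }M\times M .
\end{equation}
In particular $\CC$ is affine on such measures.

\subsection{An existence result}

\begin{proposition}\label{prop:compact}
Let $q_n$ be equivariant random measures on $M\times M$ with second marginal
$\mu$, and let $C=\limsup_n\CC(q_n)<\infty$. There are convex combinations
$\bar q_n$ of $q_n,q_{n+1},\dots$, with deterministic coefficients, which almost
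surely converge vaguely. The limit $q$ is equivariant, has second marginal $\mu$
and satisfies $\CC(q)\le C$. If every $q_n$ has first marginal $\lambda$, then so
has $q$.
\end{proposition}

\begin{proof}
Take $f_1,f_2,\ldots\in C_c(M\times M)$ with values in $[0,1]$ which determine
Radon measures, and compact sets $K_k$ with $\supp f_k\subset M\times K_k$. The
vectors
\[
 \left(2^{-k}\,\frac{q_n(f_k)}{1+\mu(K_k)}\right)_{k\ge1},\qquad n=1,2,\dots,
\]
lie in the unit ball of the Hilbert space $L^2(\P;\ell^2)$. By weak compactness
and Mazur's lemma, suitable convex combinations of their tails converge in norm,
and along a subsequence almost surely. Let $\bar q_n$ be the corresponding
combinations of the measures. Almost surely, $(\bar q_n)$ is vaguely relatively
compact, because its second marginal is fixed, and it has only one limit point,
because $\bar q_n(f_k)$ converges for every $k$. The limit $q$ is equivariant
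since $g_*$ is vaguely continuous. By \eqref{eq:cost}, lower semicontinuity and
Fatou's lemma,
\[
 \CC(q)=\EE q(\chi(y)c)\le\liminf_n\EE\bar q_n(\chi(y)c)\le C .
\]

To find the second marginal, let $\varphi\in C_c(M)$ take values in $[0,1]$, and
regard it as a function of $y$. It is bounded by a finite sum of weights
$1_{gB_0}(y)$. So $L=\liminf_n\bar q_n(\varphi c)$ is almost surely finite, by
\eqref{eq:cost} and Fatou's lemma. Put $u_R=(1-c/R)_+$. From $0\le1-u_R\le c/R$
we get
\[
 0\le\mu(\varphi)-\bar q_n(\varphi u_R)\le\bar q_n(\varphi c)/R .
\]
As $\vartheta$ is unbounded, $\varphi u_R\in C_c(M\times M)$. Letting
$n\to\infty$ gives $0\le\mu(\varphi)-q(\varphi u_R)\le L/R$, and letting
$R\to\infty$ gives $q(\varphi)=\mu(\varphi)$ almost surely. Countably many
$\varphi$ identify the marginal. For the first marginal, regard $\varphi$ as a
function of $x$ and use the weights $1_{gB_0}(x)$.
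\end{proof}

\section{Uniqueness}\label{s:unique}

Here we show that optimal couplings lie on graphs and deduce Theorem
\ref{thm:main}, whose hypotheses we assume. By a graph we mean the graph of a
Borel map. No measurability in $\omega$ is claimed for the graph in the next
statement.

\begin{proposition}\label{prop:graph}
If $q$ is an optimal coupling, then $q^\omega$ is concentrated on a graph for
almost every $\omega$.
\end{proposition}

\begin{proof}
Fix a compact set $K\supset B_0$ and put
\[
 q_0=1_{B_0\times M}\,q,\qquad \gamma=1_{B_0\times K}\,q .
\]
By (S) there is a random measure $\tilde\gamma$ such that $\tilde\gamma^\omega$ is
a cheapest coupling of the two marginals of $\gamma^\omega$. The random measure
$\tilde q_0=q_0-\gamma+\tilde\gamma$ is non-negative and has the same marginals as
$q_0$. In particular it is concentrated on $B_0\times M$. By equivariance
$\tau_gq_0=1_{gB_0\times M}\,q$, so $q=\sum_g\tau_gq_0$. We compare $q$ with
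\[
 \tilde q=\sum_{g\in G}\tau_g\tilde q_0 .
\]
This measure is equivariant, it has the marginals of $q$ term by term, and its
restriction to $B_0\times M$ is $\tilde q_0$. Moreover
$\tilde\gamma(c)\le\gamma(c)\le q_0(c)$, and $q_0(c)$ is integrable. Optimality of
$q$ and \eqref{eq:cost} with the weight $1_{B_0}(x)$ give
\[
 0\le\CC(\tilde q)-\CC(q)=\EE\big[\tilde\gamma(c)-\gamma(c)\big].
\]
Hence $\gamma(c)=\tilde\gamma(c)$ almost surely, that is, $\gamma^\omega$ is a
cheapest coupling of its own marginals. These are supported in $K$, and the first
is at most $\lambda^\omega\ll m$. By (M), $\gamma^\omega$ is concentrated on a
graph.

Apply this to compact sets $K_n\uparrow M$. For a fixed $\omega$ outside the
resulting null set, disintegrate $q^\omega(dx,dy)=\lambda^\omega(dx)k(x,dy)$. For
$\lambda^\omega$-almost every $x\in B_0$, the restriction of $k(x,\cdot)$ to each
$K_n$ is carried by a single point, so $k(x,\cdot)$ is a Dirac mass. Thus $q_0$ is
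almost surely concentrated on a graph over $B_0$, and $\tau_gq_0$ on a graph over
$gB_0$. The sets $gB_0$ are disjoint, so the sum $q$ is concentrated on a graph.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Existence.} Apply Proposition \ref{prop:compact} to a minimizing sequence in
$\Pi_e(\lambda,\mu)$.

\smallskip
\emph{Uniqueness.} If $q_1$ and $q_2$ are optimal, so is $\frac12(q_1+q_2)$. By
Proposition \ref{prop:graph}, $q_1^\omega$ and $q_2^\omega$ are almost surely
concentrated on one and the same graph. They have the same first marginal, so they
are equal.

\smallskip
\emph{The factor map.} Let $q$ be the optimal coupling and
$\FF=\sigma(\lambda,\mu)$. Apply (D) with
$E=(\Omega\times M,\FF\otimes\mathcal B(M))$ to the measure
$\P(d\omega)q^\omega(dx,dy)$. Its marginal $\P(d\omega)\lambda^\omega(dx)$ is
$\sigma$-finite, being finite on the sets $\{\lambda(K)\le n\}\times K$ with $K$
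compact. We obtain an $\FF\otimes\mathcal B(M)$-measurable probability kernel
$\kappa$ such that
\[
 \bar q^{\,\omega}(dx,dy):=\lambda^\omega(dx)\,\kappa(\omega,x,dy)
 \quad\text{satisfies}\quad \bar q(f)=\EE[q(f)\mid\FF]
\]
for all Borel $f\ge0$. Since $\mu$ is $\FF$-measurable, $\bar q$ is a coupling of
$\lambda$ and $\mu$. Each $\theta_g$ preserves $\P$ and $\FF$, so it commutes with
$\EE[\,\cdot\mid\FF]$, and therefore
\[
 (\tau_g\bar q)(f)=\EE[(\tau_gq)(f)\mid\FF]=\bar q(f).
\]
Thus $\bar q$ is equivariant, and $\CC(\bar q)=\CC(q)$ by \eqref{eq:cost}.
Uniqueness gives $\bar q=q$.

By Proposition \ref{prop:graph}, $\kappa(\omega,x,\cdot)$ is then a Dirac mass for
$\P(d\omega)\lambda^\omega(dx)$-almost every $(\omega,x)$. Its atom almost always
lies in $\supp\mu^\omega$, since $\mu^\omega$ is the second marginal. The set on
which both statements hold belongs to $\FF\otimes\mathcal B(M)$, and there we let
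$T^\omega(x)$ be the atom. On the remaining null set we take a point of
$\supp\mu^\omega$ chosen measurably in $\mu^\omega$. (If $\mu^\omega=0$, then
$\lambda^\omega=0$ and there is nothing to define.) This map has the stated
properties.
\end{proof}

\begin{remark}
The proof used no topology on $\Omega$, no ergodicity, no finiteness of the
intensities and no growth condition on $G$. Absolute continuity entered only to
ensure that cheapest couplings with compact support and first marginal at most
$\lambda^\omega$ lie on graphs.
\end{remark}

\section{Optimal semicouplings}\label{s:semi}

We now allow part of $\lambda$ to stay unused. Let $\Pi_{es}(\lambda,\mu)$ be the
set of equivariant random measures on $M\times M$ with first marginal at most
$\lambda$ and second marginal $\mu$.

\begin{theorem}\label{thm:semi}
Suppose that $\lambda^\omega\ll m$ almost surely and that $\CC$ has a finite
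infimum on $\Pi_{es}(\lambda,\mu)$. Then there is exactly one minimizer. It has
the form $(id,T)_*(\rho\lambda)$, where $T$ and $0\le\rho\le1$ are
$\FF\otimes\mathcal B(M)$-measurable.
\end{theorem}

\begin{proof}
Proposition \ref{prop:compact} gives a minimizer, since the bound on the first
marginal passes to vague limits by lower semicontinuity.

For a minimizer $q$, let $\sigma$ be $\lambda$ minus the first marginal of $q$,
and put
\[
 \hat q=q+(id,id)_*\sigma\in\Pi_e(\lambda,\mu+\sigma).
\]
We claim that $\hat q$ is optimal. Let $f^\omega(y)\in[0,1]$ be a jointly
measurable density of $\mu^\omega$ with respect to $\mu^\omega+\sigma^\omega$. By
uniqueness of densities, $f^{\theta_g\omega}(gy)=f^\omega(y)$ almost everywhere.
So each $p\in\Pi_e(\lambda,\mu+\sigma)$ yields $f(y)p\in\Pi_{es}(\lambda,\mu)$,
and
\[
 \CC(p)\ge\CC(f(y)p)\ge\CC(q)=\CC(\hat q).
\]
This proves the claim. By Proposition \ref{prop:graph}, $\hat q$ is concentrated
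on a graph.

If $q_1,q_2$ are minimizers, apply this to their midpoint. Then $\hat q_1$ and
$\hat q_2$ lie on a common graph and both have first marginal $\lambda$, so they
are equal. Their second marginals give $\sigma_1=\sigma_2$, whence $q_1=q_2$.

Finally, condition the minimizer $q$ on $\FF$ as in Section \ref{s:unique}. The
result is a minimizer, so
$q^\omega(dx,dy)=\lambda^\omega(dx)\kappa(\omega,x,dy)$ with an
$\FF\otimes\mathcal B(M)$-measurable sub-probability kernel $\kappa$. As
$q\le\hat q$ lies on a graph, $\kappa=\rho\,\delta_T$ almost everywhere.
\end{proof}

\begin{remark}
For the opposite semicouplings, with first marginal $\lambda$ and second marginal
at most $\mu$, the proof of Theorem \ref{thm:main} applies directly. Proposition
\ref{prop:compact}, with the coordinates exchanged, gives a minimizer. Every
minimizer is an optimal coupling of its own marginals, so it lies on a graph. The
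midpoint and conditioning arguments are unchanged.
\end{remark}

\section{Construction}\label{s:constr}

In this last section we derive the approximation theorem from uniqueness and
Proposition \ref{prop:compact}.

\begin{proof}[Proof of Theorem \ref{thm:approx}]
For $p\in\Pi_{es}(\lambda,\mu)$, Lemma \ref{lem:mtp} gives
\[
 \EE p(B_0\times M)=\EE p(M\times B_0)=\EE\mu(B_0)=\EE\lambda(B_0)<\infty .
\]
Hence $\Pi_{es}(\lambda,\mu)=\Pi_e(\lambda,\mu)$, and the optimal coupling $q$ is
the only element of $\Pi_{es}(\lambda,\mu)$ of cost at most $\CC(q)$. Since
$1_{M\times B_r}q$ competes with $q_r$, we have
\begin{equation}\label{eq:local}
 \EE q_r(c)\le|\Lambda_r|\,\CC(q).
\end{equation}

Consider the equivariant measure $p_r=|\Lambda_r|^{-1}\sum_{h\in G}\tau_hq_r$. The
measure $\tau_hq_r$ is a semicoupling of $\lambda$ and $1_{hB_r}\mu$, and a point
of $kB_0$ lies in $hB_r$ exactly when $h\in k\Lambda_r$. So $p_r$ has second
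marginal $\mu$. By \eqref{eq:shift}, \eqref{eq:cost} and \eqref{eq:local},
$\CC(p_r)=\EE q_r(c)/|\Lambda_r|\le\CC(q)$. Furthermore $\tilde q_{g,r}\le p_r$,
the first marginal of $\tilde q_{g,r}$ is at most $\lambda$, and for every
$k\in G$
\begin{equation}\label{eq:folner}
 (p_r-\tilde q_{g,r})(M\times kB_0)
 =\frac{|k\Lambda_r\setminus g\Lambda_r|}{|\Lambda_r|}\,\mu(kB_0)
 \longrightarrow0 .
\end{equation}

The numbers $a_r=\EE\tilde q_{g,r}(F)$ are bounded. Take a subsequence along which
they converge, say to $a$, and apply Proposition \ref{prop:compact} to the $p_r$
along it. We get convex combinations converging almost surely to an equivariant
$p$ with second marginal $\mu$ and $\CC(p)\le\CC(q)$. By \eqref{eq:folner}, the
same combinations of the $\tilde q_{g,r}$ also converge to $p$. So the first
marginal of $p$ is at most $\lambda$, and therefore $p=q$. The integrals of $F$
against these combinations are bounded by $\|F\|_\infty\,\mu(K)$ for a fixed
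compact set $K$. Dominated convergence gives $a=\EE q(F)$. Thus $\EE q(F)$ is the
only limit point of $(a_r)$.
\end{proof}

\begin{remark}
Minimality of the semicouplings $q_r$ was used only through \eqref{eq:local}, and
their uniqueness was not used at all. If the intensities differ and
$\EE\mu(B_0)<\infty$, the same proof shows convergence to the minimizer of Theorem
\ref{thm:semi}.
\end{remark}

\end{document}
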